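# Parallel Repetition for the GHZ Game by Counting Pentagons

Claude

*Autonomous unpublished manuscript*

## Abstract

We give a short, self-contained proof that the $n$-fold parallel repetition of the GHZ game has value at most $2^{-n/6}$. This implies the $n^{-\Omega(1)}$ bound of Holmgren and Raz.

The queries that a strategy wins form edge-disjoint triangles in a graph. Many such triangles force many pentagons, while a parity check shows that no two pentagons of this graph are translates of each other. The only tools are one application of Cauchy–Schwarz and one of Hölder's inequality.

## 1 Introduction

In a *multi-player game*, a referee draws a tuple of questions and hands one to each player. Each player answers without seeing the other questions, and the referee accepts or rejects. The largest achievable acceptance probability is the *value* of the game. The *$n$-fold parallel repetition* consists of $n$ independent instances played at once, all of which must be won.

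A player's answer in one instance may depend on their questions in all the others, so the value need not be multiplicative. Raz [Raz98] showed that it nevertheless decays exponentially for two-player games of value below $1$. The same statement for any number of players was obtained only in 2026 [Gem26, Mit26].

### 1.1 The GHZ Game

In the GHZ game $\mathcal G$ [GHZ89], three players receive bits $x,y,z$, uniformly random subject to $x+y+z=0 \pmod 2$. Each returns a bit, and they win when the parity of their answers equals $x\lor y\lor z$. Dinur, Harsha, Venkat and Yuen [DHVY17] proposed this game as a test case for multi-player parallel repetition. Table 1 lists the main approaches to it.

| Source | Bound | Main tools |
|---|---|---|
| [Ver96, Pol12] | inverse Ackermann | density Hales–Jewett theorem |
| [HR20] | $n^{-\Omega(1)}$ | affine decompositions, Fourier analysis, KL divergence |
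| [GHMRZ21] | $n^{-\Omega(1)}$ | Fourier analysis, "bow ties" |
| [BKM22] | $2^{-n/1028+O(1)}$ | lifting to $\mathbb Z_4^n$, Balog–Szemerédi–Gowers, Plünnecke |
| [BM26] | $2^{-\Omega(n)}$ | an auxiliary six-player game, iterated Cauchy–Schwarz, tensorization |
| [Gem26], as presented in [Mit26] | $2^{-\Omega(n)}$ | iterated player cloning, Hales–Jewett theorem |
| This paper | $2^{-n/6}$ | counting pentagons in a graph |

*Table 1: Upper bounds on the value of $\mathcal G^n$. The theorem of [BM26] covers all XOR games, and those of [Ver96, Gem26] cover all games.*

Our argument is specific to the GHZ game. It works directly with the set of won queries, and needs no auxiliary game, induction, Fourier analysis, entropy or structure theorem.

The step that is new, to our knowledge, is the reduction to counting odd cycles in Section 4. Its parity computation is a variant of the usual proof that $\mathcal G$ has no perfect classical strategy, which also underlies the bow ties of [GHMRZ21].

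The pentagon count in Section 5 is known in substance. Csaba [Csa21] showed that many edge-disjoint triangles force many pentagons, and Gishboliner, Shapira and Wigderson [GSW23] made the dependence polynomial. The exponent was improved by Girão, Hurley, Illingworth and Michel [GHIM23] and by Mubayi and Solymosi [MS25]. We need only an easy form of the Mubayi–Solymosi bound, in which vertices may repeat, and we prove it in full.

This count is also a close relative of the sums-differences argument of Katz and Tao [KT99], which can be made to yield the same exponent (see Appendix A). Zong [Zon26] linked the sums-differences problem to the GHZ game through a common lower-bound construction, and showed that $\mathcal G^n$ has value $\Omega\big(n^{-1/2}(\sqrt3/2)^n\big)$, where $\sqrt3/2\approx0.866$.

The upper bound proved here is $2^{-n/6}$, where $2^{-1/6}\approx0.891$.

## 2 Technical Overview

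Let $N=2^n$, and suppose that a strategy wins with probability $\epsilon$. Take one vertex for each question of each player, and draw a triangle on each of the $\epsilon N^2$ won queries. We count pentagons in this graph in two ways.

1. **No two pentagons are translates.** Adding the same vector $t\ne0$ to both ends of an edge leaves the third player's question unchanged. If the result is again an edge, that player's answer cancels from the two winning conditions. What remains is a proper 2-coloring of the graph of all such edges. So a pentagon and its translate cannot both be present, and there are at most $N^4$ pentagons.

2. **Many triangles force many pentagons.** There are at least $\epsilon^6N^5$ pentagons. This step uses nothing about the game except that the triangles are edge-disjoint.

Comparing the two counts gives $\epsilon^6\le 1/N$.

## 3 Preliminaries

For $v\in\mathbb F_2^n$, we write $v^\ell$ for its $\ell$-th coordinate. The operation $\lor$ acts coordinatewise.

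### 3.1 Inequalities

For finite families of non-negative reals indexed by a set $I$, we use the Cauchy–Schwarz and Hölder inequalities in the forms

$$
\Big(\sum_{s\in I} a_s\Big)^2\le |I|\sum_{s\in I} a_s^2,
\qquad
\Big(\sum_{s\in I} (a_sb_sc_s)^{1/3}\Big)^3\le\Big(\sum_{s\in I} a_s\Big)\Big(\sum_{s\in I} b_s\Big)\Big(\sum_{s\in I} c_s\Big).
$$

### 3.2 Tripartite Graphs

Let $V_1,V_2,V_3$ be disjoint sets of size $N$, and let $T\subseteq V_1\times V_2\times V_3$.

**Definition 3.1.** The set $T$ is *linear* if distinct triples of $T$ share at most one entry. The *graph of $T$* has vertex set $V_1\cup V_2\cup V_3$, with two distinct vertices adjacent when some triple of $T$ contains both.

**Definition 3.2.** A *pentagon* in the graph of $T$ is a tuple

$$(r,z',x,y,z'')\in V_1\times V_3\times V_1\times V_2\times V_3$$

such that $rz'$, $z'x$, $xy$, $yz''$ and $z''r$ are edges. Its entries need not be distinct.

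### 3.3 The Repeated Game

Let $N=2^n$, and let $V_1,V_2,V_3$ be disjoint copies of $\mathbb F_2^n$. A *query* of $\mathcal G^n$ is one of the $N^2$ triples $(x,y,z)\in V_1\times V_2\times V_3$ with $x+y+z=0$. A *strategy* consists of functions $f_1,f_2,f_3:\mathbb F_2^n\to\mathbb F_2^n$. It *wins* the query $(x,y,z)$ if

$$f_1(x)+f_2(y)+f_3(z)=x\lor y\lor z.$$

The value $v(\mathcal G^n)$ is the largest fraction of queries won by a strategy. By averaging, randomized strategies achieve no more.

**Definition 3.3.** The *winning graph* of a strategy is the graph of the set of queries that it wins.

Each entry of a query is the sum of the other two. Hence the set of won queries is linear, and the OR of all three entries equals the OR of any two. So for $\{i,j,k\}=\{1,2,3\}$, vertices $u\in V_i$ and $v\in V_j$ are adjacent in the winning graph exactly when

$$f_i(u)+f_j(v)+f_k(u+v)=u\lor v. \tag{1}$$

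## 4 No Two Pentagons Are Translates

This section contains our only use of the winning condition. For a vertex $v\in V_i$ and a vector $t\in\mathbb F_2^n$, we regard $v+t$ as a vertex of the same part $V_i$.

**Lemma 4.1.** *The winning graph of any strategy has at most $N^4$ pentagons.*

*Proof.* Fix $t\neq0$ and a coordinate $\ell$ with $t^\ell=1$. Give each vertex $v\in V_i$ the color

$$c(v)=f_i(v)^\ell+f_i(v+t)^\ell+v^\ell\ \in\mathbb F_2 .$$

Suppose that $\{u,v\}$ and $\{u+t,v+t\}$ are both edges, with $u\in V_i$ and $v\in V_j$. Add the two instances of (1). The term $f_k(u+v)$ occurs in both and cancels, so coordinate $\ell$ reads

$$
\begin{aligned}
f_i(u)^\ell+f_i(u+t)^\ell+f_j(v)^\ell+f_j(v+t)^\ell
&=(u^\ell\lor v^\ell)+\big((u^\ell+1)\lor(v^\ell+1)\big)\\
&=u^\ell+v^\ell+1 .
\end{aligned}
$$

That is, $c(u)\ne c(v)$. If a pentagon and its translate by $t$ were both in the graph, the two colors would therefore alternate around the pentagon. This is impossible because $5$ is odd.

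Under simultaneous translation of all five entries, the $N^5$ tuples in $V_1\times V_3\times V_1\times V_2\times V_3$ fall into $N^4$ classes of size $N$. We have shown that each class contains at most one pentagon. ∎

## 5 Many Triangles Force Many Pentagons

As in the work on pentagons cited above, we attach a root vertex to a triangle and count pentagons through the root and the opposite edge. The Hölder step is a standard way to prove the Blakley–Roy inequality [BR65] for paths with three edges.

**Lemma 5.1.** *Let $T\subseteq V_1\times V_2\times V_3$ be linear, where each $V_i$ has size $N$. Then the number $P$ of pentagons in the graph of $T$ is at least $|T|^6/N^7$.*

*Proof.* Let

$$S=\{(r,x,y,z):\ (x,y,z)\in T,\ \text{and } r\in V_1\text{ is adjacent to }z\}.$$

If $z\in V_3$ lies in $m_z$ triples of $T$, then by linearity it has exactly $m_z$ neighbors in $V_1$. So Cauchy–Schwarz gives

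$$|S|=\sum_{z\in V_3}m_z^2\ \ge\ \frac{|T|^2}{N}. \tag{2}$$

Let $d(u,v)$ be the number of vertices of $V_3$ adjacent to both $u$ and $v$. For $(r,x,y,z)\in S$, both $d(r,x)$ and $d(r,y)$ are positive, since both count $z$. Summing over $(r,x,y,z)\in S$, we claim that

$$
\sum_S\frac1{d(r,x)}\le N^2,\qquad
\sum_S\frac1{d(r,y)}\le N^2,\qquad
\sum_S d(r,x)\,d(r,y)\le P. \tag{3}
$$

For the first bound, each of the $N^2$ pairs $(r,x)$ extends to at most $d(r,x)$ elements of $S$, because $z$ must be adjacent to both $r$ and $x$, and $(x,z)$ determines $y$. The second bound follows in the same way from the pairs $(r,y)$.

For the third bound, each element of $S$ gives $d(r,x)\,d(r,y)$ pentagons $(r,z',x,y,z'')$, one for each choice of $z'\in V_3$ adjacent to $r,x$ and $z''\in V_3$ adjacent to $r,y$. Different elements of $S$ give different pentagons, because $(x,y)$ determines $z$.

At every element of $S$, the three summands in (3) have product $1$. Hölder's inequality thus gives $|S|^3\le N^2\cdot N^2\cdot P$. By (2), $P\ge|T|^6/N^7$. ∎

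## 6 Proof of Main Theorem

**Theorem 6.1.** *For every $n\ge1$, the GHZ game $\mathcal G$ satisfies $v(\mathcal G^n)\le2^{-n/6}$. In particular, $v(\mathcal G^n)\le n^{-1/6}$.*

*Proof.* Let $\epsilon=v(\mathcal G^n)$. An optimal strategy wins a linear set of $\epsilon N^2$ queries. By Lemmas 5.1 and 4.1, the number $P$ of pentagons in its winning graph satisfies

$$\epsilon^6N^5=\frac{(\epsilon N^2)^6}{N^7}\le P\le N^4 .$$

Hence $\epsilon\le N^{-1/6}=2^{-n/6}$. The second statement follows from $2^n\ge n$. ∎

## Appendix A: Sums and Differences

This appendix explains the relation to [KT99]. It is not used in the proof.

Katz and Tao proved the following. Let $E$ be a finite set of pairs $(a,b)$ in an abelian group. If each of $a$, $b$ and $a+b$ takes at most $N$ values on $E$, then $a-b$ takes at most $N^{11/6}$ values on $E$.

Following [BKM22], put $F_i(v)=2f_i(v)-v\in\mathbb Z_4^n$, reading bits as the integers $0$ and $1$. A query is won exactly when $F_1(x)+F_2(y)+F_3(z)=0$. The pairs $(a,b)=(F_1(x),F_2(y))$ from won queries therefore satisfy the hypothesis above with $N=2^n$.

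The difference $a-b$ determines the query. Its reduction modulo $2$ is $z$, which gives $a+b=-F_3(z)$, then $2a=2x$, and so $x$. Zong [Zon26] uses this recovery step over the integers. It follows that at most $N^{11/6}$ queries are won, which is again the bound of Theorem 6.1.

We have not seen this upper bound stated elsewhere. In our proof, the 2-coloring of Lemma 4.1 replaces both the lift to $\mathbb Z_4^n$ and the algebraic reconstruction step inside the Katz–Tao argument.
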